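\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Kh}{\mathit{Kh}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\i}{{\bf i}}
\renewcommand{\j}{{\bf j}}
\renewcommand{\k}{{\bf k}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Representation spaces of alternating and polyhedral knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct traceless $SU(2)$ representations that are not binary dihedral for knots well beyond the Montesinos class. Such representations exist once the corners of a triangular region in an alternating diagram are replaced by long twist regions, and the length required is independent of the rest of the diagram. For any Conway polyhedron filled with rational tangles of large height, we construct non-degenerate representations from convex spherical polyhedra and determine the order of growth of the homology of the representation space. For the alternating knots in both classes this homology is strictly larger than Khovanov homology.
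\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a knot or link in $S^3$, and identify $SU(2)$ with the unit quaternions. We consider the space
\[
R(K;\i)=\{\rho\colon \pi_1(S^3\setminus K)\to SU(2)\mid \rho(m)\sim\i \text{ for all meridians } m\},
\]
which underlies Kronheimer and Mrowka's instanton knot homologies \cite{KM1,KM3}. A representation is \emph{binary dihedral} if it is conjugate into $S^1\cup S^1\j$. If every element of $R(K;\i)$ is binary dihedral, then $K$ is called \emph{$SU(2)$-simple}. Two-bridge knots have this property. Zentner \cite{Z1} showed that $P(p,q,r)$ does not, for pairwise coprime $p,q,r$ of absolute value greater than one, by describing its representations as triangles on the 2-sphere.

It is not known which alternating knots are $SU(2)$-simple. The rank of Floer homology is of no use for this question: for an alternating knot it equals the determinant \cite{KM3}, which the binary dihedral representations already account for. We therefore construct representations directly. Our first result says that Zentner's triangles persist inside an arbitrary alternating diagram.

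\begin{theorem}\label{thm:local}
Let $D$ be a connected reduced alternating diagram with a triangular region $f$. Suppose that two of the three regions sharing an edge with $f$ have at most $d+2$ sides, and put $N=10500\,(1+d)^{3/2}$. Let $K$ be obtained by replacing the corners of $f$ by twist regions pointing away from $f$, with $n_1,n_2,n_3$ half twists of any signs. If all $\abs{n_i}\ge N$, then $R(K;\i)$ has at least $\abs{n_1n_2n_3}/N^3$ connected components that contain no binary dihedral representation.
\end{theorem}

Here ``pointing away from $f$'' means that the new bigons have the checkerboard colour of $f$, and $n_1=n_2=n_3=1$ gives back $D$. Pretzel knots arise when $D$ is the trefoil diagram. We have not tried to optimise $N$. What matters is that it does not depend on the size of $D$.

\begin{corollary}\label{cor:universal}
Every connected reduced alternating diagram without bigons has three crossings with the following property. If they are replaced by twist regions as above, each with at least $160000$ crossings, then the resulting knot or link is not $SU(2)$-simple.
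\end{corollary}

The second result needs no alternating hypothesis. Let $G$ be a 3-connected simple planar graph. Its medial graph, a Conway polyhedron, has one 4-valent vertex for each edge $e$ of $G$. Replacing this vertex by the rational tangle of slope $r_e=p_e/q_e$, in lowest terms, gives a knot or link $K(G,r)$. We call $h_e=(p_e^2+q_e^2)^{1/2}$ the \emph{height} of $r_e$. As in \cite{Z1}, a representation is \emph{non-degenerate} if the Zariski tangent space of $R(K;\i)$ at it is the tangent space of its conjugation orbit. We write $b(X)=\dim H_*(X;\F)$.

\begin{theorem}\label{thm:global}
For each $G$ there are constants $h_0,c,C>0$ such that the following holds for $K=K(G,r)$ whenever all $h_e\ge h_0$. The space $R(K;\i)$ contains at least $c\prod_e h_e$ conjugacy classes of non-degenerate representations that are not binary dihedral, and
\[
4c\prod_e h_e\ \le\ b\bigl(R(K;\i)\bigr)\ \le\ C\prod_e h_e .
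\]
\end{theorem}

No coprimality between different tangles is assumed. The triangles of the pretzel case are replaced by convex polyhedra in $S^3$ with 1-skeleton $G$, whose edge lengths $\ell_e$ and exterior dihedral angles $\theta_e$ satisfy congruences $p_e\ell_e\equiv \pm q_e\theta_e$ modulo $\pi$.

\subsection{Relation to Khovanov homology}
For two-bridge knots there is an isomorphism of abelian groups
\begin{equation}\label{eq:Kh}
\Kh(K)\cong H_*(R(K;\i);\Z),
\end{equation}
see \cite{KM1,Le}. It fails for the alternating pretzel knots of \cite{Z1}. We show that it fails throughout the following classes.

\begin{theorem}\label{thm:Kh}
We have $b(R(K;\i))>\dim\Kh(K;\F)$, so that \eqref{eq:Kh} is false, in each of these cases.
\begin{enumerate}
\item $K$ is as in Theorem \ref{thm:local}, with $n_1,n_2,n_3>0$.
\item $K$ is as in Theorem \ref{thm:global}, and all slopes have the same sign.
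\item $K=K(G,r)$, where each $r_e$ is $n_e$ or $1/n_e$ for integers $n_e$ of any signs, and all $\abs{n_e}$ exceed a constant depending only on $G$.
\end{enumerate}
\end{theorem}

\subsection{Relation to instanton knot Floer homology}
Zentner observed that the additional representations of an alternating pretzel knot leave no trace in the rank of $I^\natural(K)$. In case (3) above, the cancellation is in general almost complete. Unless the edges with integral slope form a spanning tree of $G$, the number of non-degenerate conjugacy classes exceeds the rank of $I^\natural(K)$ by a factor at least proportional to $\min\abs{n_e}$. See Remark \ref{rem:Floer}.

\subsection{Earlier work}
Zhang \cite{Zh} extended \cite{Z1} by showing that a Montesinos knot is $SU(2)$-simple only if it is two-bridge. A non-trivial knot of determinant one is never $SU(2)$-simple, by Kronheimer and Mrowka's existence theorem \cite{KM2}. Cornwell \cite{Co} settled the alternating knots with at most ten crossings, and found in particular that $8_{18}$ is $SU(2)$-simple. Zentner \cite{Z2} constructed an infinite family of $SU(2)$-simple alternating knots that are not two-bridge, beginning with $8_{16}$ and $8_{17}$. So some hypothesis like ours is necessary.

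We do not obtain a classification of $SU(2)$-simple alternating knots, and our constant $h_0$ depends on $G$.

Several tools are classical. Fox colourings of alternating diagrams satisfy a maximum principle (compare \cite{HK}) and correspond to currents in the Tait graph (compare \cite{GK}). The description of rational tangles by lines in the pillowcase is that of \cite{HHK}. Lemma \ref{lem:smooth} is an argument of Steinitz, and Lemma \ref{lem:Koebe} is the usual rigidity of circle patterns (compare \cite{BoS}). The Euclidean analogue of Proposition \ref{prop:indep}, for edge lengths alone, is due to Himmelmann, Schulze and Winter \cite{HSW}.

Section \ref{sec:pres} sets up two descriptions of $R(K;\i)$. Sections \ref{sec:tangle} and \ref{sec:triangle} prove Theorem \ref{thm:local}, Sections \ref{sec:nondeg} and \ref{sec:poly} prove Theorem \ref{thm:global}, and Section \ref{sec:Kh} contains the comparison with Khovanov homology.

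\section{Presentations}\label{sec:pres}

\subsection{Colourings}
The traceless unit quaternions form the sphere $S^2\subset\operatorname{Im}\H$. For $a,u\in S^2$ we have
\[
aua^{-1}=a^{-1}ua=2\langle a,u\rangle a-u .
\]
By the Wirtinger presentation, $R(K;\i)$ is therefore the space of \emph{colourings} of the arcs of a diagram by points of $S^2$ such that
\begin{equation}\label{eq:col}
u+u'=2\langle a,u\rangle\, a
\end{equation}
at each crossing, where $a$ is the colour of the over-arc and $u,u'$ are those of the under-arcs. Conjugation acts by rotations. If the three colours lie in a spherical cap of radius less than $\pi/4$, then \eqref{eq:col} says that $a$ is the midpoint of the short geodesic from $u$ to $u'$.

\begin{lemma}\label{lem:test}
If three meridians have linearly independent images, no two of them orthogonal, then the representation is not binary dihedral.
\end{lemma}
{\em Proof:} The traceless elements of $S^1\cup S^1\j$ are $\pm\i$ and the points of the great circle orthogonal to $\i$. Among three independent ones, one is $\pm\i$ and is orthogonal to the other two. \qed

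\medskip
Suppose that two strands enter a twist region with colours $w_0\ne\pm w_1$ at distance $L$. Let $w_m$, $m\in\Z$, be the point at signed distance $mL$ from $w_0$ on the great circle through $w_1$. By \eqref{eq:col}, after $n$ half twists the colours are $(w_n,w_{n+1})$. This holds for $n$ of either sign, if a positive half twist is one in which $w_1$ passes over $w_0$.

\subsection{The links $K(G,r)$}
Let $G$ have $V$ vertices, $E$ edges and $F$ faces, and let $M\subset S^2\subset S^3$ be its medial graph. The regions of $M$ correspond to the vertices and faces of $G$, and the edges of $M$ correspond to incident pairs $v\in f$. Let $R(M;\i)$ be the space of representations of the free group $\pi_1(S^3\setminus M)$ that are traceless on all meridians.

In the Dehn presentation, a representation is given by unit quaternions $x_v$ and $y_f$, one for each region, up to simultaneous left multiplication. The meridian of the edge $(v,f)$ is sent to $x_v^{-1}y_f$, whose real part is $\langle x_v,y_f\rangle$. Conjugation corresponds to simultaneous right multiplication. Hence
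\[
R(M;\i)/SU(2)=I(G)/SO(4),
\]
where
\[
I(G)=\{(x,y)\in (S^3)^{V+F}\mid \langle x_v,y_f\rangle=0\text{ whenever } v\in f\}.
\]

Let $e=vw$ be an edge of $G$ between the faces $f$ and $g$. Since $x_v,x_w$ are orthogonal to $y_f,y_g$, an element of $SO(4)$ brings them into the position
\[
x_v=1,\qquad x_w=e^{\i\ell_e},\qquad y_f=\j,\qquad y_g=e^{\i\theta_e}\j .
\]
The pair $(\ell_e,\theta_e)$ is well defined in the pillowcase $(\R/2\pi\Z)^2/\pm$. We use the convention that the slope $n$ corresponds to $n$ parallel edges in the Tait graph.

\begin{prop}\label{prop:lines}
For a suitable choice of the sign of $\theta_e$, there are constants $c_e\in\{0,\pi\}$, depending only on the slopes, such that $R(K(G,r);\i)$ is the subset of $R(M;\i)$ given by
\[
p_e\ell_e-q_e\theta_e\equiv c_e \pmod{2\pi}\qquad\text{for all } e .
\]
\end{prop}
{\em Proof:} Consider the four-punctured sphere around the vertex of $M$ corresponding to $e$. Inserting the rational tangle kills a simple closed curve $\gamma_e$ of slope $r_e$ on this sphere.

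In the position above all four meridians lie in $S^1\j$. Words of even length in them therefore map to $S^1$. Up to sign, this homomorphism factors through the first homology of the torus that doubly covers the sphere, branched at the punctures. The curves of slopes $\infty$ and $0$ give a basis of this group, with images $x_v^{-1}x_w=e^{\i\ell_e}$ and $y_f^{-1}y_g=e^{-\i\theta_e}$. So $\gamma_e$, suitably oriented, is sent to $\pm e^{\i(p_e\ell_e-q_e\theta_e)}$, with a sign that depends only on the word $\gamma_e$. \qed

\section{The representation space of an alternating tangle}\label{sec:tangle}
Let $D$, $f$ and $d$ be as in Theorem \ref{thm:local}. Each side of $f$ is over at one end and under at the other. We number the sides $z_1,z_2,z_3$ cyclically so that $z_{i+1}$ passes over $z_i$ at their common corner. Let $v_i$ be the other region adjacent to $z_i$. We call the $v_i$ black. They are distinct because $D$ is reduced, and we may assume that $v_1$ and $v_2$ have at most $d+2$ sides.

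Removing a disc that contains $f$ and its corners leaves a tangle diagram $D'$ with six ends. In cyclic order these are $p_1,q_1,p_2,q_2,p_3,q_3$, where $p_i$ continues the over-strand and $q_i$ the under-strand of the $i$-th corner. We use the same letters for the arcs of $D'$ containing these ends. A white region $g_i$ lies between $p_i$ and $q_i$, and the region $v_{i+1}$ lies between $q_i$ and $p_{i+1}$.

Every arc of $D$ passes over exactly one crossing. So the three arcs $p_i$ pass over no crossing of $D'$, and we call them \emph{pinned}. Every other arc $a$ is \emph{free}: it passes over exactly one crossing of $D'$, with under-arcs $a'$ and $a''$, say. For a function $h$ on the arcs and a free arc $a$, put
\[
\Delta h(a)=\tfrac12\bigl(h(a')+h(a'')\bigr)-h(a).
\]

\begin{lemma}\label{lem:max}
A real function with $\Delta h\le0$ attains its minimum on a pinned arc.
\end{lemma}
{\em Proof:} Otherwise the set $A$ of arcs where the minimum is attained consists of free arcs, and it contains $a'$ and $a''$ whenever it contains $a$. The $\abs{A}$ crossings under the arcs of $A$ then use $2\abs{A}$ ends of arcs of $A$, which is all of them. So $A$ forms a closed diagram disjoint from the rest of $D$. This contradicts connectedness. \qed

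\subsection{Linear colourings}
A \emph{linear colouring} is an $\R^2$-valued function $\lambda$ on the arcs of $D'$ with $\Delta\lambda=0$. By Lemma \ref{lem:max}, there is exactly one with given values on the pinned arcs, and it takes values in their convex hull.

\begin{lemma}\label{lem:linear}
For any $x_1=0,\ x_2,x_3\in\R^2$ there is a unique linear colouring with
\[
\lambda(p_1)=0,\qquad \lambda(q_i)-\lambda(p_i)=x_{i+1}-x_i\quad (i=1,2,3).
\]
Every linear colouring with $\lambda(p_1)=0$ arises in this way, and
\[
\abs{\lambda}\le(1+d)\max_i\abs{x_{i+1}-x_i}.
\]
\end{lemma}
{\em Proof:} Consider the black Tait graph of $D'$. Extend $x(v_i)=x_i$ to a function $x$ on its vertices that is harmonic away from $v_1,v_2,v_3$. Let $y$ be the conjugate function on the white regions, normalised by $y(g_1)=0$. Thus $y(g)-y(g')=x(w)-x(v)$ at each crossing with black regions $v,w$ and white regions $g,g'$, where the over-strand separates $v$ from $g$. Such a $y$ exists because $x$ is harmonic and, the diagram being alternating, $g$ is always on the same side of the edge from $v$ to $w$.

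Colour the edge of the diagram between $v$ and $g$ by $x(v)+y(g)$. The two halves of an over-strand receive the same colour, and it is the mean of the colours of the under-arcs. So this is a linear colouring, with
\[
\lambda(p_i)=x_i+y(g_i),\qquad \lambda(q_i)=x_{i+1}+y(g_i).
\]
The linear map $(x_2,x_3)\mapsto\lambda$ is injective, and the linear colourings with $\lambda(p_1)=0$ form a space of dimension four. So the map is bijective.

Up to sign, $y(g_3)$ and $y(g_2)$ are the sums of the differences of $x$ along the edges at $v_1$ and at $v_2$. Each sum has at most $d$ terms, and $x$ takes values in the triangle $x_1x_2x_3$. This proves the bound on the pinned arcs, and hence on all arcs. \qed

\subsection{Colourings with values in a small cap}
Write points of $S^2$ as $\xi+\zeta\k$ with $\xi\in\langle\i,\j\rangle=\R^2$. For $\epsilon\le1/50$ let $\mathcal C$ be the cap $\{\abs{\xi}\le\epsilon,\ \zeta>0\}$. The next estimate is the reason why Theorem \ref{thm:local} is uniform.

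\begin{prop}\label{prop:estimate}
Let $\rho=\xi+\zeta\k$ be a colouring of $D'$ with values in $\mathcal C$. Let $\lambda$ be the linear colouring that agrees with $\xi$ on the pinned arcs. Then $\abs{\xi-\lambda}\le2\epsilon^3$ on every arc.
\end{prop}
{\em Proof:} By \eqref{eq:col} we have $\Delta\rho(a)=-\kappa(a)\rho(a)$, where $\kappa(a)=1-\langle\rho(a),\rho(a')\rangle\ge0$. For a unit vector $\nu\in\R^2$ put
\[
h=\langle\xi-\lambda,\nu\rangle+2\epsilon\zeta .
\]
Since $\abs\xi\le\epsilon$ and $\zeta\ge1/2$, we get
\[
\Delta h=-\kappa\,\bigl(\langle\xi,\nu\rangle+2\epsilon\zeta\bigr)\le0 .
\]
On the pinned arcs $h=2\epsilon\zeta\ge2\epsilon(1-\epsilon^2)$, so this bound holds everywhere by Lemma \ref{lem:max}. As $\zeta\le1$, it follows that $\langle\xi-\lambda,\nu\rangle\ge-2\epsilon^3$ for every $\nu$. \qed

\section{Knots containing a pretzel triangle}\label{sec:triangle}
We fix the constants
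\[
\delta=\frac{1}{250(1+d)^{3/2}},\qquad \epsilon=5(1+d)\delta .
\]
Then $\epsilon\le1/50$ and $\epsilon^3=\delta/500$. The hypothesis of Theorem \ref{thm:local} reads $\abs{n_i}\delta\ge42$. When a colouring is understood, we write $p_i,q_i,z_i$ also for the colours of these arcs, and we let $L_i$ be the distance from $p_i$ to $q_i$.

\subsection{Closing up the tangle}
\begin{lemma}\label{lem:triangle}
Suppose that a colouring of $D'$ takes values in $\mathcal C$ and that all $L_i$ lie in $[0.99\,\delta,1.51\,\delta]$. Then there are $z_1,z_2,z_3\in S^2$ with $z_iz_{i+1}=p_iq_i$, unique up to a common sign. They form a non-degenerate triangle with sides $L_i$.

The pair $(p_i,q_i)$ is obtained by moving $(z_i,z_{i+1})$ along its oriented great circle through a signed distance $\Theta_i$. For exactly one choice of the common sign we can take all $\abs{\Theta_i}<1/2$, and these $\Theta_i$ depend continuously on the colouring.
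\end{lemma}
{\em Proof:} The boundary relation of the tangle gives $p_1q_1p_2q_2p_3q_3=\pm1$. The sign is that of $\k^6=-1$, since all factors are close to $\k$. So the elements $A_i=-p_iq_i$ satisfy $A_1A_2A_3=1$. The real part of $A_i$ is $\cos L_i$, and its unit axis $\nu_i$ is orthogonal to $p_i$ and $q_i$.

The $L_i$ are small and satisfy the strict triangle inequalities, so $\nu_1\neq\pm\nu_2$. We must take $z_2$ orthogonal to $\nu_1$ and $\nu_2$, and then $z_1=A_1z_2$ and $z_3=z_2A_2$. Conjugation by $z_2$ inverts $A_1$ and $A_2$, so
\[
-z_3z_1=z_2A_2A_1z_2^{-1}=A_2^{-1}A_1^{-1}=A_3,
\]
as required. Two pairs with the same product lie on the same great circle, with the same oriented distance. This defines $\Theta_i$ modulo $2\pi$.

By the law of cosines, the cosine of each angle of the triangle has absolute value less than $0.9$. Thus $\abs{\langle\nu_1,\nu_2\rangle}<0.9$. Also $\abs{\langle\nu_i,\k\rangle}\le\epsilon$, because $\nu_i$ is orthogonal to $p_i\in\mathcal C$. The projection of $\k$ to the span of $\nu_1,\nu_2$ therefore has squared length at most $20\epsilon^2\le0.008$. So one of $\pm z_2$ is within distance $0.1$ of $\k$. For this sign every $z_i$ is within distance $1/2$ of $p_i$. Changing the sign adds $\pi$ to every $\Theta_i$. \qed

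\medskip
Choose integers $k_1,k_2,k_3$ with
\begin{equation}\label{eq:k}
1.1\,\delta\le 2\pi k_i/n_i\le1.4\,\delta .
\end{equation}
Let $W_k\subset R(K;\i)$ be the set of colourings such that
\begin{enumerate}
\item[(a)] after a rotation taking $p_1$ to $\k$, all arcs of $D'$ have colours in $\mathcal C$, and
\item[(b)] $\abs{n_iL_i-2\pi k_i}\le1$ for $i=1,2,3$.
\end{enumerate}
These sets are closed, and they are disjoint for different $k$.

\subsection{Existence}
\begin{prop}\label{prop:exist}
The set $W_k$ is not empty.
\end{prop}
{\em Proof:} Let $Q=[\delta,1.5\,\delta]^3$. For $\ell\in Q$ let $x_1=0,x_2,x_3$ be a planar triangle with $\abs{x_{i+1}-x_i}=\ell_i$, depending continuously on $\ell$. Let $\lambda_\ell$ be the linear colouring of Lemma \ref{lem:linear}. As $\abs{\lambda_\ell}<\epsilon$, there are points $p_i(\ell)\in\mathcal C$ with $\xi$-coordinates $\lambda_\ell(p_i)$, and $p_1(\ell)=\k$.

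Let $Y$ be the product of one copy of $\mathcal C$ for each free arc. Define $T\colon Q\times Y\to Y$ as follows: give the pinned arcs the colours $p_i(\ell)$, and replace the colour of each free arc $a$ by the midpoint of the colours of $a'$ and $a''$. The compact set
\[
Z=\{(\ell,\rho)\in Q\times Y\mid T(\ell,\rho)=\rho\}
\]
consists of colourings of $D'$.

On $\mathcal C$, the spherical distance lies between the distance of the $\xi$-coordinates and $(1-\epsilon^2)^{-1/2}$ times that distance. So Proposition \ref{prop:estimate} gives
\[
\abs{L_i-\ell_i}\le2\epsilon^3+1.6\,\delta\epsilon^2<\delta/100\qquad\text{on } Z.
\]
Lemma \ref{lem:triangle} applies, and we obtain continuous functions on $Z$,
\[
F_i=L_i-\frac{2\pi k_i+\Theta_i}{n_i}.
\]
Since $\abs{\Theta_i/n_i}\le\delta/84$, condition \eqref{eq:k} shows that $F_i<0$ where $\ell_i=\delta$, and $F_i>0$ where $\ell_i=1.5\,\delta$.

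Extend $F=(F_1,F_2,F_3)$ continuously to $Q\times Y$, and let $\Pi\colon\R^3\to Q$ be the nearest point projection. By Brouwer's theorem the map
\[
(\ell,\rho)\longmapsto\bigl(\Pi(\ell-F(\ell,\rho)),\,T(\ell,\rho)\bigr)
\]
has a fixed point. It lies in $Z$. By the signs of the $F_i$, its $\ell$-coordinate is in the interior of $Q$, and hence $F=0$ there.

Thus $\Theta_i=n_iL_i-2\pi k_i$. Colour the sides of $f$ by $z_1,z_2,z_3$. The $i$-th twist region moves $(z_i,z_{i+1})$ through the distance $n_iL_i\equiv\Theta_i$ along its great circle, so it ends with the colours $(p_i,q_i)$. We have found a colouring of $K$ satisfying (a) and (b). \qed

\subsection{Isolation}
\begin{prop}\label{prop:open}
The set $W_k$ is open in $R(K;\i)$ and contains no binary dihedral representation.
\end{prop}
{\em Proof:} We show that (a) and (b) always hold with room to spare. Take a colouring in $W_k$ with $p_1=\k$. By (b) and \eqref{eq:k} we have $L_i\in[\delta,1.5\,\delta]$.

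The linear colouring $\lambda$ of Proposition \ref{prop:estimate} satisfies
\[
\abs{\lambda(q_i)-\lambda(p_i)}\le L_i+2\epsilon^3\le1.6\,\delta .
\]
Lemma \ref{lem:linear} and Proposition \ref{prop:estimate} now give $\abs{\xi}\le1.6(1+d)\delta+2\epsilon^3<\epsilon/2$ on all of $D'$.

The colours of the sides of $f$ form one of the two triangles of Lemma \ref{lem:triangle}. So $n_iL_i$ is congruent modulo $2\pi$ to $\Theta_i$ or to $\Theta_i+\pi$, where $\abs{\Theta_i}<1/2$. The second case contradicts (b), and the first gives $\abs{n_iL_i-2\pi k_i}<1/2$. Hence $W_k$ is open.

Finally, $z_1,z_2,z_3$ form a small non-degenerate triangle, so Lemma \ref{lem:test} applies. \qed

\medskip
{\em Proof of Theorem \ref{thm:local}:} Each $W_k$ is a non-empty union of components without binary dihedral representations. Condition \eqref{eq:k} confines $k_i$ to an interval of length $0.3\,\abs{n_i}\delta/2\pi\ge\abs{n_i}\delta/21\ge2$. This interval contains at least $\abs{n_i}\delta/42=\abs{n_i}/N$ integers. \qed

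\medskip
{\em Proof of Corollary \ref{cor:universal}:} Give each region with $m$ sides the charge $m-4$. By Euler's formula the total charge is $-8$. Let each region with $m\ge8$ pass the charge $1/2$ across each of its sides; it remains non-negative. Some triangle is still negative afterwards, so two of its neighbours have at most seven sides. Theorem \ref{thm:local} applies with $d=5$, and $10500\cdot6^{3/2}<160000$. \qed

\section{Non-degeneracy conditions}\label{sec:nondeg}
We turn to Theorem \ref{thm:global}. By the Koebe--Andreev--Thurston theorem \cite{BS}, there is a convex polytope $P\subset\R^3$ with 1-skeleton $G$ all of whose edges are tangent to the unit sphere. Represent its vertices by the vectors $x_v=(v,1)\in\R^4$, and its faces by covectors $\eta_f$. Let $\mathcal P$ be a small neighbourhood of $P$ in the space of configurations of points $[x_v]$ and planes $[\eta_f]$ in $\mathbb{RP}^3$ with $\eta_f(x_v)=0$ for $v\in f$.

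\begin{lemma}\label{lem:smooth}
The incidence equations are transverse at $P$. Hence $\mathcal P$ is a manifold of dimension $E+6$.
\end{lemma}
{\em Proof:} The incidence graph of vertices and faces is planar and bipartite, so each of its subgraphs has a node of degree at most three. We can therefore order the vertices and faces so that each is incident with at most three earlier ones. Any three vertices of a face of $P$ are linearly independent in $\R^4$, and so are any three faces through a vertex. The differential of the equations is thus block triangular with surjective diagonal blocks. The dimension is $3(V+F)-2E=E+6$. \qed

\medskip
Instead of moving $P$, we vary the quadratic form. Let $B_t=\operatorname{diag}(1,1,1,t)$, and let $B_t^*$ be the dual form. For $t>0$, choose an isometry $(\R^4,B_t)\cong\H$ and normalise the $x_v$ and the vectors $y_f$ dual to the $\eta_f$. This identifies $\mathcal P$ with an open subset of $I(G)$, and $P$ with a convex spherical polyhedron $P_t$. On this set $\ell_e$ and $\theta_e$ are smooth functions; up to sign they are the edge length and the exterior dihedral angle.

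For an edge $e=vw$ between the faces $f$ and $g$, consider the functions
\[
s_e=1-\frac{B_t(x_v,x_w)^2}{B_t(x_v)B_t(x_w)},\qquad
s_e^*=1-\frac{B^*_t(\eta_f,\eta_g)^2}{B_t^*(\eta_f)B_t^*(\eta_g)}
\]
on $\mathcal P$, where $B_t(x)=B_t(x,x)$. They are rational in $t$, and for $t>0$ they equal $\sin^2\ell_e$ and $\sin^2\theta_e$.

The 2-form $\eta_f\wedge\eta_g$ is a non-zero multiple $\kappa_e$ of the contraction of $x_v\wedge x_w$ with the standard volume form. The Gram determinant of $\eta_f,\eta_g$ is therefore $\kappa_e^2/\det B_t$ times that of $x_v,x_w$. This gives
\begin{equation}\label{eq:mu}
s_e^*=\mu_es_e,\qquad \mu_e=\frac{\kappa_e^2\,B_t(x_v)B_t(x_w)}{t\,B_t^*(\eta_f)B_t^*(\eta_g)} .
\end{equation}
For $t=-1$ the null cone of $B_t$ is the cone over the unit sphere. The vertices of $P$ lie outside this sphere, its faces cut it, and its edges touch it. Hence
\begin{equation}\label{eq:sign}
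s_e=0\quad\text{and}\quad\mu_e<0\qquad\text{at $P$, for } t=-1 .
\end{equation}

\begin{lemma}\label{lem:Koebe}
For $t=-1$ the differentials $ds_e$ are linearly independent at $P$.
\end{lemma}
{\em Proof:} By Lemma \ref{lem:smooth}, it suffices to show that a first-order deformation with $\dot s_e=0$ for all $e$ is an infinitesimal M\"obius transformation, as these form a space of dimension six.

Each vertex and each face determines a circle on the unit sphere: the horizon of the vertex, or the intersection with the face. Incident circles are orthogonal. The point $\omega_e$ where $e$ touches the sphere lies on the four circles $v,w,f,g$. These properties persist to first order. Indeed, the plane spanned by $x_v$ and $x_w$ stays degenerate, and its null line $\omega_e$ is orthogonal to $x_v,x_w,y_f,y_g$.

Fix an edge $e_0=v_0w_0$. After subtracting a M\"obius transformation we may assume that $\omega_{e_0}$ is stationary, and we project stereographically from it. The four circles through $\omega_{e_0}$ become lines. Every other circle $c$ has a finite radius $r_c$. The points $\omega_e$ cut $c$ into arcs, one for each incident circle $c'$. The arc belonging to $c'$ subtends the angle $2\arctan(r_{c'}/r_c)$, which is $\pi$ if $c'$ is a line. These angles sum to $2\pi$. With $u_c=\dot r_c/r_c$, differentiation gives
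\[
\sum_{c'}\frac{r_cr_{c'}}{r_c^2+r_{c'}^2}\,(u_{c'}-u_c)=0,
\]
where the sum is over the incident circles of finite radius.

The incidence graph of the circles of finite radius is connected. To see this, note that $G\setminus\{v_0,w_0\}$ is connected, that each of its edges lies on a face not containing $e_0$, and that each face has a vertex other than $v_0,w_0$. By the maximum principle $u$ is constant, and after subtracting a dilation it is zero.

Now all radii and angles are stationary. So each circle of finite radius, with its points $\omega_e$, moves by an infinitesimal Euclidean motion. Incident circles share two such points, so these motions agree. After subtracting this motion, all $\omega_e$ are stationary. Every circle passes through at least three of them and is stationary too. \qed

\begin{prop}\label{prop:indep}
Let $(a_e,b_e)\in\R^2\setminus\{0\}$ be given for each edge $e$. There are arbitrarily large $t$ for which the forms $a_e\,d\ell_e+b_e\,d\theta_e$ are linearly independent at $P_t$.
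\end{prop}
{\em Proof:} For large $t$ we differentiate $\sin^2\ell_e=s_e$ and $\sin^2\theta_e=\mu_es_e$. With suitable signs of the square roots, this gives
\[
2\sin\ell_e\,(a_e\,d\ell_e+b_e\,d\theta_e)
=\frac{a_e\,ds_e}{\sqrt{1-s_e}}+\frac{b_e\,(\mu_e\,ds_e+s_e\,d\mu_e)}{\sqrt{\mu_e}\,\sqrt{1-\mu_es_e}} .
\]
At $P$ the right-hand side is an element of $T_P^*\mathcal P$ depending algebraically on $t$. Continue these $E$ covectors analytically to $t=-1$, along a path in the complex plane that avoids the finitely many poles and branch points. By \eqref{eq:sign} they are regular at $t=-1$, with values
\[
\bigl(\pm a_e\pm b_e\sqrt{\mu_e}\bigr)\,ds_e .
\]
The coefficient is non-zero, because $\sqrt{\mu_e}$ is imaginary and $a_e,b_e$ are real. By Lemma \ref{lem:Koebe}, some $E\times E$ minor of these covectors is non-zero at $t=-1$. Being algebraic in $t$, it has only finitely many zeros. \qed

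\section{The knots $K(G,r)$}\label{sec:poly}
We now prove Theorem \ref{thm:global}.

\subsection{The lower bound}
The vertices of $P_t$ span $\R^4$, so $SO(4)$ acts freely near $P_t$. By Lemma \ref{lem:smooth}, the quotient $X=I(G)/SO(4)$ is a manifold of dimension $E$ near $P_t$.

If $t$ is large, any two vertices of $P_t$ have positive inner product. For three vertices $v$ of a face $f$, the meridians $x_v^{-1}y_f$ are then independent and pairwise non-orthogonal. By Lemma \ref{lem:test}, no point of $X$ near $P_t$ is binary dihedral.

For a tuple $\alpha=(a_e,b_e)_e\in(S^1)^E$ of unit vectors, put $\Phi_\alpha=(a_e\ell_e+b_e\theta_e)_e$. By Proposition \ref{prop:indep}, this map to $\R^E$ is a local diffeomorphism at $P_t$ for some large $t$ depending on $\alpha$. The inverse function theorem holds uniformly for nearby $\alpha$, and $(S^1)^E$ is compact. So there is a $\sigma>0$, depending only on $G$, such that every $\Phi_\alpha$ maps an open set of non-dihedral points of $X$ diffeomorphically onto a set containing a closed cube of side $\sigma$.

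Take $(a_e,b_e)=(p_e,-q_e)/h_e$. By Proposition \ref{prop:lines}, a point of this open set comes from $R(K;\i)$ if and only if each coordinate of $\Phi_\alpha$ lies in $(c_e+2\pi\Z)/h_e$. If all $h_e\ge h_0:=2\pi/\sigma$, the cube contains at least $\prod_e(\sigma h_e/4\pi)$ such points. We put $c=(\sigma/4\pi)^E$.

At these points $R(M;\i)$ is smooth and transversely cut out. Inside it, $R(K;\i)$ is defined by the equations $\rho(\gamma_e)=1$, and the differential of the $e$-th equation has the same kernel as $p_e\,d\ell_e-q_e\,d\theta_e$. The common kernel is the tangent space of the orbit. So the representations are non-degenerate. Each orbit is a component of $R(K;\i)$ homeomorphic to $\mathbb{RP}^3$, and it contributes $4$ to $b(R(K;\i))$.

\subsection{The upper bound}
The congruence of Proposition \ref{prop:lines} defines an embedded arc of length $\pi h_e$ in the pillowcase. Divide it into $m_e\le5h_e$ consecutive straight segments of length at most one. Call these segments and their $m_e-1$ common endpoints the \emph{cells} of $e$.

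For a choice of one cell for each $e$, consider the compact set of points of $R(M;\i)$ that map into the chosen cells. All such sets, for all slopes, belong to one family definable in the o-minimal structure $\R_{\rm an}$. By the triviality theorem \cite[Chapter 9]{vdD} they have only finitely many homeomorphism types. So their total Betti numbers are bounded by a constant $C_0$ depending only on $G$.

For each $e$ in turn, apply the Mayer--Vietoris inequality $b(A\cup B)\le b(A)+b(B)+b(A\cap B)$ to the preimages of the odd-numbered and the even-numbered segments. This gives
\[
b(R(K;\i))\le C_0\prod_e(2m_e-1)\le10^E\,C_0\prod_eh_e ,
\]
and completes the proof of Theorem \ref{thm:global}. \qed

\section{Comparison with Khovanov homology}\label{sec:Kh}
The binary dihedral representations may lie in singular components of positive dimension. The following lemma lets us avoid describing them.

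\begin{lemma}\label{lem:Smith}
Let $R'$ be a union of components of $R(K;\i)$ without binary dihedral representations. Then $b(R(K;\i))\ge2\det K+b(R')$.
\end{lemma}
{\em Proof:} We may assume $\det K\neq0$. Reflection in the plane $\langle\j,\k\rangle$ preserves \eqref{eq:col}, so it defines an involution of $R(K;\i)$. The fixed points are the colourings with values in the circle $S^1\j$, that is, the Fox colourings with values in $\R/2\pi\Z$. They form $\det K$ circles and are binary dihedral.

The union $R_0$ of the components meeting the fixed set is invariant and disjoint from $R'$. The Smith inequality \cite[Chapter III]{Br} gives $b(R_0)\ge2\det K$. \qed

\medskip
Let $\tau$ be the number of spanning trees of the Tait graph of a connected diagram of $K$. By the spanning tree model \cite{CK,We},
\begin{equation}\label{eq:tree}
\dim\Kh(K;\F)\le2\tau ,
\end{equation}
and reduced Khovanov homology has rank at most $\tau$.

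\medskip
{\em Proof of Theorem \ref{thm:Kh}:} In cases (1) and (2) the link has a connected alternating diagram, for which $\tau=\det K$. The inequality follows from Lemma \ref{lem:Smith} and \eqref{eq:tree}, together with Theorem \ref{thm:local} or Theorem \ref{thm:global}.

In case (3), the weighted matrix-tree theorem gives
\[
\tau=\sum_T\abs{w_T},\qquad \det K=\Bigl|\sum_Tw_T\Bigr|,\qquad w_T=\prod_{e\in T}p_e\prod_{e\notin T}q_e,
\]
where $T$ runs over the spanning trees of $G$. Let $t(G)$ be their number, and put $n=\min\abs{n_e}$ and $H=\prod\abs{n_e}$. Each $\abs{w_T}$ is a product of some of the $\abs{n_e}$. It contains all of them only if $T$ is the set of edges with integral slope. So $\abs{w_T}\le H/n$ with at most one exception, and
\[
\tau-\det K\le2\,t(G)H/n .
\]
Since $h_e\ge\abs{n_e}$, Theorem \ref{thm:global}, Lemma \ref{lem:Smith} and \eqref{eq:tree} yield
\[
b(R(K;\i))-\dim\Kh(K;\F)\ge\bigl(4c-4\,t(G)/n\bigr)H .
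\]
This is positive once $n\ge h_0$ and $n>t(G)/c$.

Finally, by the universal coefficient theorem, an isomorphism \eqref{eq:Kh} would force the two dimensions over $\F$ to agree. \qed

\begin{remark}\label{rem:Floer}\rm
Let $K$ be a knot as in case (3), and suppose that the edges with integral slope do not form a spanning tree. Then $\tau\le t(G)H/n$. By Kronheimer and Mrowka's spectral sequence from reduced Khovanov homology \cite{KM3}, this also bounds the rank of $I^\natural(K)$. On the other hand, Theorem \ref{thm:global} provides at least $cH$ non-degenerate conjugacy classes.
\end{remark}

\begin{remark}\rm
If $K$ is a knot as in Theorem \ref{thm:local} or Theorem \ref{thm:global}, then by \cite[Section 3]{Z2} the fundamental group of its double branched cover has an irreducible $SU(2)$ representation.
\end{remark}

\end{document}
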